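\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GHZ}{\mathrm{GHZ}}

\begin{document}

\title{Permanent quantum entanglement of $N$ qubits from the dynamical Lamb effect in the presence of dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The states of $N$ dissipative qubits that can be maintained indefinitely by switching on and off their common coupling to one lossy cavity are determined completely, away from a few resonances. Counter-rotating terms are kept, the cavity is not truncated, and no drive or measurement is used. A state can be maintained with arbitrary accuracy, for suitably weak losses, if and only if it has the symmetries of the system and the qubit noise leaves the distribution of the total spins unchanged. In particular, a Greenberger-Horne-Zeilinger (GHZ) state of $N\ge3$ qubits can be maintained exactly when all transition frequencies differ. An explicit switching cycle keeps its infidelity below $\epsilon$ at every late instant, with loss rates inverse polynomial in $N$ and $1/\epsilon$. For identical qubits, the best long-time fidelity with any symmetric state is obtained in closed form. For three-qubit GHZ states it equals $5/6$ in the absence of dephasing.
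\end{abstract}

\maketitle

\section{Introduction}

A nonadiabatic change of the Lamb shift of an atom can excite it from the vacuum. This is the dynamical Lamb effect (DLE) \cite{dle}. In Ref.~\cite{shapiro} it was proposed to produce it in superconducting circuits by switching the qubit/cavity coupling, and in Ref.~\cite{remizov} periodic modulation was shown to leave two dissipative qubits partly entangled at long times. Amico, Berman and Kezerashvili \cite{abk} formulated the problem for $N$ qubits. From numerical calculations for $N=2$ and $3$ with square-wave switching, they reported transient GHZ states of three qubits and submaximal stationary entanglement of two. This leaves open whether the switch can keep a GHZ state, for how many qubits, and with what fidelity.

Stationary entanglement has been studied extensively with richer controls. Arbitrary open dynamics can be simulated with universal control and a resettable ancilla \cite{lloyd}, and GHZ states can be pumped one stabilizer at a time \cite{pump}. Quasi-local dissipation cannot stabilize them exactly from all initial states \cite{ticozzi}. Approximate schemes use ancillas \cite{martin}, or auxiliary atomic levels and external drives \cite{reiter}. Parametric interactions combined with drives stabilize Bell and W states \cite{doucet}, and in Ref.~\cite{chu} collective decay, drives, detunings and chiral exchange were shown to stabilize a large family of states. The states that Hamiltonian control can stabilize against given noise were studied in Ref.~\cite{sauer}. We know of no earlier determination of this set for a single coupling switch, nor of the optimal fidelity under collective control with local relaxation and dephasing.

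Here we solve both problems for the model of Ref.~\cite{abk} and every $N$, allowing the switching times to be chosen freely. We require the state to be close to its target at \emph{all} late times. Repeatedly resetting the qubits and preparing the target again does not meet this requirement, because the target is lost during each preparation.

We obtain three results. The first is a necessary and sufficient condition for a state to be maintained. The second is an explicit cycle that maintains an $N$-qubit GHZ state, with polynomial bounds on the tolerable losses. The third is the exact optimal fidelity for identical qubits, whose upper bound holds at any loss rates.

Sec.~\ref{meas} fixes the measures of entanglement, and Sec.~\ref{nq} treats $N$ qubits. Secs.~\ref{two} and \ref{three} specialize to two and three qubits. Secs.~\ref{disc} and \ref{concl} contain the discussion and conclusions. The longer calculations are in the Appendices.

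\section{Measures of quantum entanglement}
\label{meas}

Let $X,Y,Z$ be the Pauli matrices in the basis $(\ket g,\ket e)$, so that $\sigma^-=\ket g\bra e=(X+iY)/2$, and let $\ket\pm=(\ket g\pm\ket e)/\sqrt2$. By a GHZ state we mean any state related by local unitaries to
\begin{equation}
\ket\GHZ=\big(\ket+^{\otimes N}+\ket-^{\otimes N}\big)/\sqrt2 .
\end{equation}
We use the fidelity $F=\bra\psi\rho_q\ket\psi$ of the qubit state $\rho_q$ with a target $\psi$. For a GHZ target, $F>1/2$ certifies genuine $N$-partite entanglement. For $N=3$, $F>3/4$ certifies entanglement of the GHZ class \cite{witness}.

For two qubits we use the concurrence. Our states will be symmetric under exchange and have no coherence between even and odd excitation numbers. If $p_g,p_e,p_t,p_s$ are the populations of $\ket{gg}$, $\ket{ee}$ and $(\ket{ge}\pm\ket{eg})/\sqrt2$, then \cite{wootters}
\begin{equation}
\label{conc}
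C=\max\big\{0,\;2|\bra{gg}\rho_q\ket{ee}|-p_t-p_s,\;|p_t-p_s|-2\sqrt{p_gp_e}\big\}.
\end{equation}

\section{System of $N$ qubits with a switched coupling}
\label{nq}

The Hamiltonian and the master equation are those of Ref.~\cite{abk}, with $\hbar=1$:
\begin{align}
H(t)&=\omega\, a^\dagger a+\sum_iE_i\sigma_i^+\sigma_i^-+g(t)(a+a^\dagger)\sum_iX_i,\qquad g(t)\in\{0,g_0\},\\
\dot\rho&=-i[H,\rho]+\kappa\mathcal D[a]\rho+\mathcal N\rho,\qquad
\mathcal N=\sum_i\big(\gamma\mathcal D[\sigma_i^-]+\gamma_\phi\mathcal D[Z_i]\big).
\label{me}
\end{align}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $g_0,\gamma>0$. The function $g(t)$ is fixed in advance and switches finitely often in any bounded interval. The initial state is $\ket{g\ldots g,0}$ unless stated otherwise.

Put $x=a+a^\dagger$, $p=i(a^\dagger-a)$ and $\nu=a^\dagger a$. We work in the interaction picture, which changes neither the entanglement nor the dissipators. The Hamiltonian becomes
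\begin{equation}
V(t)=g(t)\,(x\cos\omega t+p\sin\omega t)\sum_i(X_i\cos E_it+Y_i\sin E_it).
\end{equation}
Let $\Omega$ be the smallest modulus among $\omega\pm E_i$, $E_i+E_l$ and $2\omega\pm E_i\pm E_l$, for all $i,l$, and the nonzero differences $E_i-E_l$. We assume $\Omega>0$. The symbol $\lesssim$ denotes an inequality up to an absolute constant.

Qubits of equal frequency $E^{(b)}$ form a group $b$, with total spin $j_b$ and sums of Pauli matrices $X^{(b)},Y^{(b)}$. Let $\Pi_J$ project on the sector $J=(j_1,j_2,\ldots)$. By Schur-Weyl duality, the qubit operators commuting with all permutations inside the groups form the algebra $\mathcal A=\bigoplus_J\mathrm{End}(\mathcal V_J)$, where $\mathcal V_J=\bigotimes_b\mathbb C^{2j_b+1}$. We call an operator even or odd if it commutes or anticommutes with the parity $P=\prod_iZ_i$.

\subsection{Dynamical Lamb effect without dissipation: elementary pulses}

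A \emph{pulse} is the evolution $e^{-i\theta QA}$, where $\theta>0$, $Q\in\{x,p\}$, and $A=\sum_b(\alpha_bX^{(b)}+\beta_bY^{(b)})$ has real coefficients with $\sum_b(|\alpha_b|+|\beta_b|)\le1$. Define $c_x=\cos\omega t$, $c_p=\sin\omega t$ and $c_A=\sum_b(\alpha_b\cos E^{(b)}t+\beta_b\sin E^{(b)}t)$. For $0<\lambda\le g_0/2$, on an interval $[t_0,t_0+\tau]$ with $\tau=8\theta/\lambda$, set
\begin{equation}
\label{signal}
f(t)=v(t)\,[1+c_Q(t)c_A(t)],\qquad v(t)=\lambda\sin^2[\pi(t-t_0)/\tau].
\end{equation}
Divide the interval into short slots. Since $0\le f\le g_0$, we can turn the coupling on for the part of each slot that gives $g$ and $f$ the same integral over it. The resonant part of $V$ is then $vQA/4$, which contains the rotating and DLE terms with equal weight and integrates to $\theta QA$. Appendix~\ref{apperr} bounds the effect of the other terms, which vanishes as $\lambda\to0$, uniformly in $t_0$.

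For commuting Hermitian $A,B$, the relation $[x,p]=2i$ gives the familiar phase-space loop \cite{loop}
\begin{equation}
\label{loop}
e^{-i\theta xA}e^{-i\theta pB}e^{i\theta xA}e^{i\theta pB}=e^{-2i\theta^2AB}.
\end{equation}
In Appendix~\ref{appalg} we deduce that pulses can follow the whole path $s\mapsto e^{-isQA}$, with any accuracy on any bounded interval, for \emph{every} odd Hermitian $A\in\mathcal A$.

\subsection{Dynamical Lamb effect with dissipation: sustainable states}
\label{sust}

Only the qubit noise changes the total spins. For a pair of qubits, the projectors on the singlet, the one-excitation triplet and $\ket{ee}$ satisfy
\begin{equation}
\label{pair}
\mathcal N^\dagger\Pi^s=\gamma\Pi^{e}+2\gamma_\phi\Pi^t-(\gamma+2\gamma_\phi)\Pi^s .
\end{equation}
For a single group of $N$ qubits, let $k=N/2-j$, and let $n=N/2+m$ be the number of excitations. For any function $h(k)$ one has \cite{rates}
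\begin{gather}
\mathcal N^\dagger h=d\,[h(k+1)-h(k)]+u\,[h(k-1)-h(k)],\nonumber\\
d=\frac{(N-k+1)(j+m)[\gamma(j+m-1)+4\gamma_\phi(j-m)]}{2j(2j+1)},\qquad
u=\frac{k(j-m+1)[\gamma(j-m+2)+4\gamma_\phi(j+m+1)]}{2(j+1)(2j+1)},
\label{rates}
\end{gather}
with $d=0$ for $j<1$. The dependence on $m$ follows from the Wigner-Eckart theorem. The two prefactors follow by summing Eq.~(\ref{pair}) over pairs, since $2\sum\Pi^s=k(N+1-k)$, and evaluating at $m=\mp j$.

Fix the frequencies, $g_0$, and the ratio $\gamma_\phi/\gamma$. We call a qubit state $\sigma$ \emph{sustainable} if for each $\epsilon>0$ there are $\kappa,\gamma>0$ and a switching function with $\limsup_{t\to\infty}\|\rho_q(t)-\sigma\|_1\le\epsilon$.

\medskip\noindent\textbf{Result 1.} \emph{A state $\sigma$ is sustainable if and only if}
\begin{equation}
\label{criterion}
\sigma\in\mathcal A,\qquad[\sigma,P]=0,\qquad\Tr(\Pi_J\,\mathcal N\sigma)=0\quad\text{for all }J .
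\end{equation}
\emph{For given $\epsilon$, one may take any sufficiently small $\kappa>0$ and then any sufficiently small $\gamma>0$.}
\medskip

For necessity, note that Eq.~(\ref{me}) and the initial state are invariant under permutations inside the groups and under conjugation by $(-1)^\nu P$. This gives the first two conditions. Since $\Pi_J$ commutes with $V$ and $a$, the populations $\pi_J=\Tr(\Pi_J\rho_q)$ obey exactly
\begin{equation}
\label{slow}
\dot\pi_J=\Tr(\Pi_J\,\mathcal N\rho_q).
\end{equation}
The long-time average of the left side is zero. Dividing by $\gamma$ and letting $\epsilon\to0$ gives the third condition.

For sufficiency, we let the switch fix the state inside each sector and let the noise fix the weights of the sectors. A similar separation of time scales appears in dissipative spin squeezing \cite{grosz}. Write $\sigma=\sum_J\pi^*_J\sigma_J$ with normalized even states $\sigma_J$, chosen arbitrarily when $\pi_J^*=0$. The matrix $W_{J'J}=\Tr(\Pi_{J'}\mathcal N\sigma_J)/\gamma$ generates a Markov chain, and $W\pi^*=0$. In Eq.~(\ref{rates}), $u>0$ whenever $k\ge1$, so the sector of maximal spins is accessible from every other. Hence zero is a simple eigenvalue of $W$, the others have negative real parts, and $\pi^*$ depends continuously on the $\sigma_J$. The sustainable states form a closed set, so we may assume that each $\sigma_J$ has full rank on $\mathcal V_J$.

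Let $\ket\alpha$ be eigenvectors of $\sigma_J$ in $\mathcal V_J$ of definite parity, with eigenvalues $q_\alpha>0$. For each ordered pair $\alpha,\beta$ of opposite parities put $L=\ket\beta\bra\alpha$, $A=L+L^\dagger$ and $B=i(L^\dagger-L)$, so that
\begin{equation}
\label{ab}
xA+pB=2(a^\dagger L+aL^\dagger).
\end{equation}
Starting with an empty cavity, apply $e^{-i\vartheta xA/2}e^{-i\vartheta pB}e^{-i\vartheta xA/2}$ with $\vartheta=\theta\sqrt{q_\beta}/2$, and then let the cavity empty. This step moves the state by $O(\theta)$ at intermediate times and acts on the qubits as $1+\theta^2q_\beta\mathcal D[L]+O(\theta^3)$. A sweep over all pairs and sectors therefore acts as $1+\theta^2\mathcal R+O(\theta^3)$, with $\mathcal R=\sum q_\beta\mathcal D[\ket\beta\bra\alpha]$.

In each sector of dimension greater than one, $\mathcal R$ damps all coherences and drives the populations by a connected chain in detailed balance with $q$. Thus, on $\mathcal A$, $e^{s\mathcal R}$ converges to the projection $\mathcal E\rho=\sum_J\Tr(\Pi_J\rho)\sigma_J$. Given $\eta>0$, choose $s$ large and then $\theta$ small. A round of $\lfloor s/\theta^2\rfloor$ sweeps then has two properties in trace norm:
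\begin{enumerate}
\item[i.] it takes every state $\rho\in\mathcal A$ to within $\eta$ of $\mathcal E\rho$;
\item[ii.] it keeps every state $\mathcal E\rho$ within $\eta$ of itself throughout the round.
\end{enumerate}

A round has finitely many steps. We choose, in this order, pulses that follow them accurately, a small $\lambda$, a small $\kappa$, a long pause after each step, and a small $\gamma$. By Appendices~\ref{appalg} and \ref{apperr}, the actual qubit state then differs from that of the ideal round with the same input by at most $\eta$, at every instant of every round. Properties i and ii imply $\|\rho_q(t)-\mathcal E\rho_q(t)\|_1\lesssim\eta$ at all times after the first round. Equation~(\ref{slow}) becomes
\[
\dot\pi=\gamma\,[W\pi+O(\eta)],
\]
where the components of the error sum to zero. Consequently $\limsup\|\pi-\pi^*\|_1=O(\eta)$, with a constant independent of $\eta$ and $\gamma$. This proves Result 1.

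\subsection{Qubits with different frequencies: a permanent GHZ state}
\label{ghz}

If all $E_i$ differ, there is only one sector. By Result 1, \emph{every} state commuting with $P$ is then sustainable, including $\ket\GHZ$.

Conversely, let $N\ge3$ and suppose that two frequencies coincide. A sustainable pure state must be symmetric or antisymmetric in that pair. An antisymmetric state has a singlet factor and is not a GHZ state. For a symmetric GHZ state, the pair is in an equal mixture of $\ket{\xi\xi}$ and $\ket{\xi^\perp\xi^\perp}$ for some basis $\xi,\xi^\perp$. Hence $\langle\Pi^s\rangle=0$ and $\langle\Pi^e\rangle\ge1/4$, so Eq.~(\ref{pair}) has a positive expectation. As $\Pi^s$ commutes with $V$, the argument following Eq.~(\ref{slow}) forbids this. Therefore \emph{a sustainable GHZ state exists if and only if all the frequencies differ.} In that case we have the following quantitative statement.

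\medskip\noindent\textbf{Result 2.} \emph{There is an absolute constant $c>0$ with this property. Let $N\ge3$, let all $E_i$ differ, and let $0<\epsilon\le N^{-2}$. Suppose that}
\begin{equation}
\label{window}
0<\kappa\le\frac{c\,\epsilon}{N}\min\Big\{g_0,\frac{\Omega\,\epsilon^{3/2}}{N^3}\Big\},\qquad
\gamma+\gamma_\phi\le\frac{c\,\kappa\,\epsilon}{N^2\ln(1/\epsilon)} .
\end{equation}
\emph{Then there is a switching function such that, for an initially empty cavity and any initial qubit state, $\bra\GHZ\rho_q(t)\ket\GHZ\ge1-\epsilon$ for all $t\ge N\ln^2(1/\epsilon)/(c\kappa)$.}
\medskip

We use stabilizer pumping \cite{pump}, built entirely from operations that barely move the target. The state $\ket\GHZ$ is the unique common $+1$ eigenvector of the commuting operators $G_0,\ldots,G_{N-1}$ defined, together with partners $A_i$, by
\begin{equation}
\label{stab}
G_i=X_iX_N,\quad A_i=Y_i\quad(1\le i<N),\qquad G_0=PG_1\cdots G_{N-1},\quad A_0=Z_1Y_2 .
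\end{equation}
Up to a phase, $G_0$ acts as $Y$ on each of the first $N-1$ qubits. Thus $A_i$ anticommutes with $G_i$, and for $i\ge1$ it commutes with all the other $G_l$.

Put $B_i=iA_iG_i$. By Eq.~(\ref{ab}) with $L=A_i(1-G_i)/2$, the unitary
\begin{equation}
\label{stage}
e^{-i\pi(xA_i+pB_i)/4}
\end{equation}
fixes $\ket{\psi,0}$ if $G_i\psi=\psi$, and sends it to $-i\ket{A_i\psi,1}$ if $G_i\psi=-\psi$. A \emph{cycle} applies these stages for $i=0,1,\ldots,N-1$, with a pause after each for the photon to escape. The ideal cycle maps every qubit state to $\ket\GHZ$.

To realize a stage, choose an integer $M\ge N$ and replace Eq.~(\ref{stage}) by
\begin{equation}
\label{trotter}
\big(e^{-i\pi xA_i/8M}\,e^{-i\pi pB_i/4M}\,e^{-i\pi xA_i/8M}\big)^M .
\end{equation}
Each factor is obtained by conjugating a one-qubit pulse with gates
\begin{equation}
U_{il}=e^{-i\pi X_iX_l/4},\qquad U_{ilr}=e^{-i\pi(X_i-X_r)Y_l/4},
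\end{equation}
where $i,l,r$ are distinct. These gates and their inverses consist of $M^2$ and $2M^2$ loops (\ref{loop}), respectively, with $\theta^2=\pi/8M^2$ and $(A,B)=(\pm X_i,X_l)$ or $(\pm(X_i-X_r)/2,Y_l)$. \emph{Every one of these loops fixes $\ket\GHZ$ up to a phase.}

To see that these gates suffice, let $O$ be an odd Pauli string, and let $I$ be the set of sites where it acts as $Y$ or $Z$. Suppose that there are $i\in I$ and $r\notin I$. Start from $Y_i$ and conjugate by $U_{ilr}$ for each $l\in I\setminus\{i\}$. At each step the string anticommutes with $X_iY_l$ and commutes with $X_rY_l$, so it is multiplied by $\pm iX_iY_l$. The outcome is an odd string with the same set $I$. Up to a phase, it differs from $O$ by a product of an even number of $X$'s.

By using a spanning tree between $I$ and its complement, we can write that product as at most $N-1$ factors $X_lX_{l'}$ with $l\in I$ and $l'\notin I$. Each anticommutes with the string, and so is supplied by conjugation with $U_{ll'}$. Hence $O=\pm U^\dagger Y_iU$ with at most $2N$ gates in $U$. This covers $A_0$, for which $I=\{1,2\}$, and $B_0$, for which $I=\{3,\ldots,N\}$. For $i\ge1$, the string $B_i=Z_iX_N$ needs one gate.

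A cycle thus contains $O(NM^3)$ pulses, with angles between $1/4M$ and $1/M$. Appendix~\ref{appghz} bounds all the errors and shows that $M$ of order $\epsilon^{-1/2}$ gives Result 2.

\subsection{Identical qubits: the optimal fidelity}

Let all $E_i$ be equal and $N\ge2$. Expand a symmetric target in the Dicke states with $n$ excitations, $\psi=\sum_nc_n\ket{D_n}$, and define
\begin{equation}
\label{fstar}
w_n=\frac{N\gamma+4\gamma_\phi}{N\gamma+4\gamma_\phi+\gamma n(n-1)+4\gamma_\phi n(N-n)},\qquad
F_*(\psi)=\max\Big\{\sum_{n\ \rm even}w_n|c_n|^2,\ \sum_{n\ \rm odd}w_n|c_n|^2\Big\}.
\end{equation}
For $1\le k\le N/2$, let $1/\tau_k=k[\gamma+2\gamma_\phi/(j+1)]$, which is the value of $u$ at $m=-j$. Put $T_0=\sum_k\tau_k$.

\medskip\noindent\textbf{Result 3.} \emph{For every switching function, all loss rates and every $T>0$,}
\begin{equation}
\label{bound}
\frac1T\int_0^T\bra\psi\rho_q(t)\ket\psi\,dt\le F_*(\psi)\Big(1+\frac{T_0}{T}\Big).
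\end{equation}
\emph{There is a sustainable state whose fidelity with $\psi$ equals $F_*(\psi)$.}
\medskip

Take $h(k)=\tau_1+\dots+\tau_k$ with $h(0)=0$, and let $\Lambda=1+\mathcal N^\dagger h$. By Eq.~(\ref{rates}), $\Lambda=1/w_n$ in the sector $k=0$. In the other sectors $\Lambda=\tau_{k+1}d-(\tau_ku-1)$. The relaxation part of $u$ is largest at $m=-j$, and that of $d$ is nonnegative. Therefore
\begin{equation}
\tau_ku-1\le\frac{2\gamma_\phi(j^2-m^2)}{(2j+1)[\gamma(j+1)+2\gamma_\phi]}
\le\frac{N-k+1}{k+1}\,\frac{2\gamma_\phi(j^2-m^2)}{(2j+1)(\gamma j+2\gamma_\phi)}\le\tau_{k+1}d .
\end{equation}
For $j<1$ the first inequality suffices, since then $j^2=m^2$. Hence $\Lambda\ge0$.

Let $\psi_\pm$ be the even and odd parts of $\psi$. The Cauchy-Schwarz inequality in each parity sector gives $\ket{\psi_+}\bra{\psi_+}+\ket{\psi_-}\bra{\psi_-}\le F_*\Lambda$. Since $\rho_q$ commutes with $P$, Eq.~(\ref{slow}) yields
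\begin{equation}
\label{point}
\bra\psi\rho_q\ket\psi\le F_*(\psi)\,\langle\Lambda\rangle=F_*(\psi)\Big(1+\frac{d\langle h\rangle}{dt}\Big).
\end{equation}
Integration proves Eq.~(\ref{bound}), because $0\le h\le T_0$.

For attainment, restrict all sums to the parity that gives the maximum in Eq.~(\ref{fstar}). Put $\zeta=\sum w_nc_n\ket{D_n}$ and
\begin{equation}
\sigma=\frac{\ket\zeta\bra\zeta}{F_*}+\Big(1-\frac{\|\zeta\|^2}{F_*}\Big)\sigma_1,
\end{equation}
where $\sigma_1$ is the uniform mixture of the states with $k=1$, $m=-j$. This is a state because $w_n\le1$, and its fidelity is $F_*$. In the sector $k=0$ one has $d=(1/w_n-1)/\tau_1$. The flux out of it is therefore $\sum(w_n-w_n^2)|c_n|^2/(F_*\tau_1)=(1-\|\zeta\|^2/F_*)/\tau_1$, which equals the return flux. No flux reaches $k=2$, since $d=0$ at $m=-j$. Thus $\sigma$ satisfies Eq.~(\ref{criterion}), and Result 3 follows.

\section{Two qubits and a cavity mode}
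\label{two}

Two qubits of different frequencies can sustain any of the four Bell states. For equal frequencies, Eqs.~(\ref{pair}) and (\ref{criterion}) require $p_s=yp_e+(1-y)p_t$, where $y=\gamma/(\gamma+2\gamma_\phi)$. In particular, $p_g+(1+y)p_e+(2-y)p_t=1$.

Since $2|\bra{gg}\rho_q\ket{ee}|\le p_g/(1+y)+(1+y)p_e$, the second entry in Eq.~(\ref{conc}) is at most $1/(1+y)$. Equality holds for $p_t=0$, $p_g=(1+y)^2p_e$ and maximal coherence. The third entry is at most $y|p_t-p_e|\le\max\{y/(2-y),y/(1+y)\}$, and it equals $y/(2-y)$ for $p_g=p_e=0$. The largest sustainable concurrence is thus
\begin{equation}
C_*=\max\Big\{\frac{\gamma+2\gamma_\phi}{2\gamma+2\gamma_\phi},\ \frac{\gamma}{\gamma+4\gamma_\phi}\Big\}.
\end{equation}
Ref.~\cite{abk} uses $\gamma=2\pi\times7.6$ MHz and $\gamma_\phi=2\pi\times3$ MHz. At this ratio, $C_*\approx0.64$.

\section{Three qubits and a cavity mode}
\label{three}

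For three identical qubits we can optimize over all targets $(\ket{\xi\xi\xi}+e^{i\varphi}\ket{\xi^\perp\xi^\perp\xi^\perp})/\sqrt2$. If $\vartheta$ is the polar angle of $\xi$, such a target has $\langle Z_i\rangle=0$ and $\langle Z_iZ_l\rangle=z=\cos^2\vartheta$. Its parity $s=\langle P\rangle$ obeys $|s|\le\sin^3\vartheta\le1-z$. Its Dicke weights are
\[
|c_0|^2=\frac{1+3z+s}8,\quad|c_1|^2=\frac{3(1-z-s)}8,\quad|c_2|^2=\frac{3(1-z+s)}8,\quad|c_3|^2=\frac{1+3z-s}8 .
\]
Both sums in Eq.~(\ref{fstar}) are affine in $(z,s)$, so their maxima occur among $(0,\pm1)$ and $(1,0)$. The last point gives $F_*=1/2$, which is never the largest value because $w_2>1/3$. Hence
\begin{equation}
\label{f3}
F_*^{(3)}=\max\Big\{\frac{1+3w_2}4,\ \frac{3w_1+w_3}4\Big\}.
\end{equation}
By Eq.~(\ref{point}), this bounds the long-time mean fidelity even if $\xi$ and $\varphi$ are optimized at each instant.

Without dephasing the two entries are $7/10$ and $5/6$. The optimum exceeds the GHZ-class threshold $3/4$ precisely when $\gamma_\phi/\gamma<(2\sqrt{13}-7)/4\approx0.053$. At the rates of Ref.~\cite{abk}, $F_*^{(3)}\approx0.603$ and $T_0\approx14$ ns. High transient peaks are compatible with this bound, but no switching function can make them permanent.

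Ref.~\cite{abk} also considers $E_i/2\pi=5,6,7$ GHz and $\omega/2\pi=4.343$ GHz, and finds that a square wave mainly entangles pairs. For these frequencies $\Omega=2\pi\times0.657$ GHz. By Result 2, it is this second device that can keep a nearly perfect GHZ state when the losses are small enough.

\section{Results and discussion}
\label{disc}

Results 1 and 2 replace a transient three-qubit GHZ state by a permanent $N$-qubit one, with no additional control channel. The auxiliary levels, ancillas and drives of Refs.~\cite{martin,reiter,doucet,chu} are not needed. With different frequencies, one switch can maintain every state allowed by parity.

Result 3 identifies the cost of equal frequencies. Independent noise removes population from the symmetric subspace, and only the same noise can return it. The optimum therefore depends on $\gamma_\phi/\gamma$ alone, and cannot be improved by a stronger coupling or a better cavity. The proof of the upper bound also allows arbitrary additional Hamiltonians and jump operators that commute with qubit permutations. If these break the parity symmetry, $F_*$ is replaced by $\sum_nw_n|c_n|^2$.

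Identical qubits can nevertheless keep multipartite entanglement. For even $N$ and the target $(\ket{g\ldots g}+\ket{e\ldots e})/\sqrt2$, Eq.~(\ref{fstar}) gives
\begin{equation}
F_*=\frac12+\frac{N\gamma+4\gamma_\phi}{2(N^2\gamma+4\gamma_\phi)}>\frac12 .
\end{equation}

The constructions have limitations. They assume the Lindblad model and the instantaneous switching of Ref.~\cite{abk}, and their slots may be much shorter than a cavity period. They require weak losses, and we do not claim that they reach high fidelity at the numerical rates of that work. The exponents in Eq.~(\ref{window}) are not claimed to be optimal, and our preparation time scales less favorably than that of the multilevel scheme of Ref.~\cite{reiter}. The upper bound (\ref{bound}) requires neither weak losses nor $\Omega>0$.

\section{Conclusions}
\label{concl}

We have determined which states of $N$ qubits can be kept indefinitely by the DLE together with cavity loss. The only constraints are parity, permutation symmetry among qubits of equal frequency, and the balance of the noise-induced fluxes between total spins. A GHZ state meets them exactly when all frequencies differ, and it can then be maintained with inverse polynomial loss rates. For identical qubits, Eq.~(\ref{fstar}) gives the best long-time fidelity for every symmetric target and every ratio of dephasing to relaxation.

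\appendix

\section{Operations generated by the pulses}
\label{appalg}

Following a path by rapidly alternating controls is a standard idea \cite{sussmann}, and Lie-algebraic methods were applied to atoms in a cavity, with other controls, in Ref.~\cite{keyl}. We give the argument needed here.

Call a strongly continuous path of unitaries starting at the identity \emph{traceable} if finite sequences of pulses approximate it, up to a monotone change of parameter, uniformly along the path and on each compact set of vectors. Concatenations of traceable paths are traceable, and so are their limits in the same sense. Let $\mathcal O$ be the set of odd Hermitian $A\in\mathcal A$ for which $e^{\pm isxA}$ and $e^{\pm ispA}$ are traceable on all bounded intervals. It is closed, invariant under real scaling, and contains $X^{(b)},Y^{(b)}$. For $A,B\in\mathcal O$ it has three further properties.

First, $A+B\in\mathcal O$. In the spectral representation of $Q$, the Trotter products for $QA$ and $QB$ converge at each value of $Q$, uniformly along the path. Dominated convergence gives strong convergence. Second, $e^{\pm isA^2}$ is traceable, by repeating Eq.~(\ref{loop}) with $B=\mp A$ and $\theta\to0$. Third, $i[A^2,B]\in\mathcal O$. To see this, put $B_\eta=e^{i\eta A^2}Be^{-i\eta A^2}$ and repeat the traceable path ending at
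\[
e^{i\theta QB/\eta}\,e^{i\eta A^2}e^{-i\theta QB/\eta}e^{-i\eta A^2}=e^{i\theta QB/\eta}e^{-i\theta QB_\eta/\eta}.
\]
As $\theta\to0$, this follows $e^{-isQ(B_\eta-B)/\eta}$ up to excursions of norm $O(\eta)$. Now let $\eta\to0$.

By polarization, the complex space $\mathfrak m=\mathcal O+i\mathcal O$ is closed under adjoints and under $(A,B,D)\mapsto[\{A,B\},D]$. We show that it contains all odd elements of $\mathcal A$.

Consider one group, with ladder operators $S^\pm\in\mathfrak m$, and let $e_{jm}=\ket{j,m+1}\bra{j,m}$. Commutation with $\{S^+,S^-\}=2[j(j+1)-m^2]$ multiplies $e_{jm}$ by $-2(2m+1)$. An invariant space contains the eigencomponents of its elements, so $\mathfrak m$ contains $T_m=\sum_j\sqrt{(j-m)(j+m+1)}\,e_{jm}$. Commutation with $\{T_{m-1},T_{m-1}^\dagger\}$ multiplies $e_{jm}$ by $m(m-1)-j(j+1)$, which separates the values of $j$. Thus every $e_{jm}$ lies in $\mathfrak m$. The identity
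\[
\big[\{e_{j,m+2},e_{j,m+1}\},\ket{j,m+1}\bra{j,m'}\big]=\ket{j,m+3}\bra{j,m'},\qquad m'\le m,
\]
then gives all odd matrix units, by induction and taking adjoints.

Next, adjoin the groups one at a time. Suppose that $\mathfrak m$ contains the odd parts of two tensor factors $\mathcal A_1$ and $\mathcal A_2$. For odd $A,A'\in\mathcal A_1$ and odd $B\in\mathcal A_2$,
\begin{equation}
\label{merge}
[\{A\otimes1,1\otimes B\},A'\otimes1]=2[A,A']\otimes B\in\mathfrak m .
\end{equation}
Take $B$ to be an odd matrix unit, and put $D=[B,B^\dagger]$. Exchanging the factors in Eq.~(\ref{merge}) gives $A\otimes D\in\mathfrak m$, and so
\[
[\{A\otimes1,1\otimes B\},A\otimes D]=-4A^2\otimes B\in\mathfrak m .
\]
Every block of $\mathcal A_1$ of dimension greater than one contains both parities. The commutators $[A,A']$ therefore span the even elements that are traceless in each block, and the squares $A^2$ supply a nonzero trace in any one such block. There is at most one block of dimension one, and $1\otimes B\in\mathfrak m$ supplies it. Hence all products of an even element of $\mathcal A_1$ with an odd element of $\mathcal A_2$ lie in $\mathfrak m$. Exchanging the factors completes the induction.

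\section{Estimates for switching and dissipation}
\label{apperr}

All vectors below have finite moments of $\nu$. The evolutions preserve this property, because $V$ is linear in $a$ and $a^\dagger$. Define the \emph{defect} $\Delta$ of a piecewise smooth curve of vectors $\phi(t)$ as $\int\|\dot\phi+iV\phi\|dt$ plus the sum of the norms of its jumps.

\emph{One pulse.} Let $H_1=vQA/4$, let $\dot\psi=-iH_1\psi$, and put $\mu=\sup_t\|(\nu+1)^2\psi\|$. The difference $V-H_1$ is a sum of $4N$ operators $xX_i,xY_i,pX_i,pY_i$ with scalar coefficients. If $g$ is replaced by $f$, each coefficient is $v$ times a trigonometric polynomial whose amplitudes have a bounded absolute sum and whose frequencies are at least $\Omega$. One integration by parts bounds its integral from $t_0$ to any $t$ by $O(\lambda/\Omega)$. Since $v$ and $\dot v$ vanish at both ends, two integrations bound its integral over the pulse by $O(\lambda/\tau\Omega^2)$. These bounds hold for $g$ itself when the slots are short enough, because $|\int_{t_0}^t(g-f)|$ is at most $g_0$ times the slot length.

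Put $K(t)=\int_{t_0}^t(V-H_1)dt'$ and $\phi=(1-iK)\psi$, with a jump back to $\psi$ at the end of the pulse. Differentiation gives $\dot\phi+iV\phi=(VK-KH_1)\psi$. Since $\int g\,dt\le8\theta$, we obtain
\begin{equation}
\label{defect}
\Delta\lesssim\mu\Big(\frac{N^2\theta\lambda}\Omega+\frac{N\lambda^2}{\theta\,\Omega^2}\Big),\qquad
\|(\nu+1)(\phi-\psi)\|\lesssim\frac{\mu N\lambda}\Omega .
\end{equation}
Defects add over consecutive pulses.

\emph{Cavity loss.} Omit $\mathcal N$, and let the initial state be the unit vector $\phi(0)$. Let $\chi$ solve $\dot\chi=-(iV+\kappa\nu/2)\chi$ with the same initial value. The expansion in photon emissions gives $\rho\ge\ket\chi\bra\chi$. It follows that $\|\rho-\ket\psi\bra\psi\|_1\le4\|\chi-\psi\|$ for any unit vector $\psi$. Moreover,
\begin{align}
\|\chi-\phi\|&\le\Delta+\frac\kappa2\int\|\nu\phi\|\,dt,\label{lin}\\
\|\chi-\phi\|^2+1-\|\chi\|^2&\lesssim\Delta^2+\kappa\int\|a\phi\|^2dt.\label{quad}
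\end{align}
Equation~(\ref{lin}) is Duhamel's formula for a contraction. For Eq.~(\ref{quad}), put $\delta=\chi-\phi$. Between jumps,
\[
\frac d{dt}\|\delta\|^2\le-\frac\kappa2\|a\chi\|^2+\frac\kappa2\|a\phi\|^2+2\|\delta\|\,\|\dot\phi+iV\phi\| .
\]
Since $d\|\chi\|^2/dt=-\kappa\|a\chi\|^2$, integration including the jumps gives
\[
\|\delta\|^2+\tfrac12(1-\|\chi\|^2)\le\frac\kappa2\int\|a\phi\|^2dt+2\Delta\sup\|\delta\| .
\]
Solving first for $\sup\|\delta\|$ proves Eq.~(\ref{quad}).

\emph{Pauses and qubit noise.} Equation~(\ref{me}) and the Cauchy-Schwarz inequality give
\begin{equation}
\label{empty}
\frac d{dt}\sqrt{\langle\nu\rangle}\le Ng(t)-\frac\kappa2\sqrt{\langle\nu\rangle}.
\end{equation}
Replacing $\rho$ by $\rho_q\otimes\ket0\bra0$ costs at most $3\sqrt{\langle\nu\rangle}$ in trace norm. Indeed, if $q\le\langle\nu\rangle$ is the probability of a nonempty cavity, projecting on the vacuum costs at most $2\sqrt q$ and restoring the missing weight costs $q$. Finally, by Duhamel's formula, omitting $\mathcal N$ for a time $T$ costs at most $2N(\gamma+\gamma_\phi)T$.

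\section{Error of the GHZ cycle}
\label{appghz}

Take $\lambda=\min\{g_0/2,\Omega/(NM)^3\}$. The pulses of one cycle last $T_1\lesssim NM^2/\lambda$ in total. By Eq.~(\ref{empty}), a stage raises $\sqrt{\langle\nu\rangle}$ by $O(N^2M^2)$. A pause of length $O(\kappa^{-1}\ln M)$ therefore ensures, by induction, that $\sqrt{\langle\nu\rangle}\le M^{-3}$ at the start of every stage. Assume that
\begin{equation}
\label{assume}
\kappa T_1\le c_1,\qquad N^2(\gamma+\gamma_\phi)\kappa^{-1}\ln M\le M^{-2},
\end{equation}
where $c_1$ is a small absolute constant. A cycle then lasts $T\lesssim N\kappa^{-1}\ln M$.

Let $\Phi_t$ be the qubit channel from the start of a given cycle to the time $t$ within it, computed with an initially empty cavity and without $\mathcal N$. By Appendix~\ref{apperr}, it reproduces the actual qubit state to $O(M^{-2})$ in trace norm. Put $\mathsf E_t=\Phi_t^\dagger(1-\ket\GHZ\bra\GHZ)$, so that $0\le\mathsf E_t\le1$. The bounds below are the same for every cycle.

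\emph{Ideal pulses.} All pulses used have $\|A\|\le1$. Such a pulse increases $\|(\nu+1)^2\psi\|$ by at most a factor $e^{O(\theta)}$, by Gronwall's inequality and the boundedness of $[(\nu+1)^2,Q](\nu+1)^{-2}$. Completed loops act on the qubits only. The angles in Eq.~(\ref{trotter}) add up to $\pi/2$, and an unfinished loop adds at most $4/M$. Hence $\mu\lesssim1$ throughout any stage started with an empty cavity. By Eq.~(\ref{defect}), the defects of all pulses of a cycle sum to
\begin{equation}
\label{total}
O\Big(\frac{N^3M^2\lambda}{\Omega}+\frac{N^2M^4\lambda^2}{\Omega^2}\Big)=O(1/M).
\end{equation}
Each symmetric step in Eq.~(\ref{trotter}) agrees with the corresponding exact exponential through second order, and the exact trajectory has at most one photon. Taylor's formula and a telescoping sum show that Eqs.~(\ref{stage}) and (\ref{trotter}) differ by $O(M^{-2})$ on any input with an empty cavity.

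\emph{Arbitrary input.} Apply Eq.~(\ref{lin}) to each stage, extend it to mixed inputs by convexity, and add the errors in trace norm, including those from residual photons. The output of $\Phi_T$ differs from that of the ideal cycle, which is $\ket\GHZ$, by $O(1/M+\kappa T_1+N/M^2)$. Since $M\ge N$, for small $c_1$ and $M$ above an absolute constant,
\begin{equation}
\label{contract}
\|\mathsf E_T\|\le1/4 .
\end{equation}

\emph{GHZ input.} Let $\psi_0=\ket{\GHZ,0}$, which the generator of Eq.~(\ref{stage}) annihilates. After any complete symmetric step, the ideal pulse trajectory started at $\psi_0$ satisfies $\|\psi-\psi_0\|\lesssim M^{-2}$. Hence also $\|a\psi\|^2=\langle\psi-\psi_0|\nu\psi\rangle\lesssim M^{-2}$.

Inside a step, the completed loops preserve $\|a\psi\|$ and fix $\psi_0$ up to a phase. At any instant at most seven other pulses of that step have acted. Each changes $\|a\psi\|$, and moves $\psi_0$, by at most $1/M$. Thus $\|a\psi\|\lesssim1/M$ throughout the stage, and $\psi$ stays within $O(1/M)$ of a multiple of $\psi_0$.

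Join the corresponding curves $\phi$ over the whole cycle, jumping to $\psi_0$ after each stage and remaining there during the pause. By Eqs.~(\ref{defect}) and (\ref{total}), $\Delta\lesssim1/M+N/M^2\lesssim1/M$ and $\kappa\int\|a\phi\|^2dt\lesssim\kappa T_1/M^2$. The positive operator $\rho-\ket\chi\bra\chi$ has trace $1-\|\chi\|^2$, so Eq.~(\ref{quad}) gives
\begin{equation}
\label{gentle}
\bra\GHZ\mathsf E_t\ket\GHZ\lesssim M^{-2},\qquad0\le t\le T .
\end{equation}

\emph{Iteration.} A positive operator and a projector satisfy $\mathsf E\le2\Pi\mathsf E\Pi+2(1-\Pi)\mathsf E(1-\Pi)$. Take $\Pi=\ket\GHZ\bra\GHZ$, and let $\eta_l$ be the actual infidelity at the start of cycle $l$. By Eq.~(\ref{gentle}), the infidelity at time $t$ within that cycle is at most $2\|\mathsf E_t\|\eta_l+O(M^{-2})$. Equation~(\ref{contract}) then gives
\[
\eta_{l+1}\le\eta_l/2+O(M^{-2}).
\]
After $O(\ln M)$ cycles the infidelity is therefore $O(M^{-2})$ at all times.

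Choose $M=\lceil c_2/\sqrt\epsilon\rceil$ with a sufficiently large absolute constant $c_2$. Then $M\ge N$, and the infidelity is at most $\epsilon$. For sufficiently small $c$, Eq.~(\ref{window}) implies Eq.~(\ref{assume}), and the initial $O(\ln M)$ cycles last at most $N\ln^2(1/\epsilon)/(c\kappa)$. This proves Result 2.

\end{document}
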